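\documentclass[12pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\newcommand{\B}{\mathbf{B}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\eps}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\sing}{sing}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\arsinh}{arsinh}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}

\title[Regularity of indecomposable singularities]{An elementary proof of H\"older regularity for indecomposable singularities of energy minimizing maps}
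\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A theorem of Mi\'skiewicz states that the singularities of an energy minimizing map which have indecomposable homotopy type and almost least density form a H\"older manifold of codimension $3$, open in the singular set. Its proof rests on the rectifiability theorem of Naber and Valtorta. We replace that theorem by a short general position argument, so that only the classical regularity theory and Reifenberg's disc theorem are quoted. We also show that a homogeneous minimizer close to a least energy cylindrical one of indecomposable type is itself cylindrical. This is used to prove openness, and it appears to be missing from the earlier argument.
\end{abstract}

\maketitle

\section{Introduction}

\subsection*{Singularities and topological obstructions}

Schoen and Uhlenbeck \cite{SU82} showed that an energy minimizing map $u$ from an $n$-dimensional domain into a closed manifold $\cN$ is smooth away from a closed set $\sing u$ of dimension at most $n-3$. The model singularity is that of the map $(x,y)\mapsto x/|x|$ from $\R^3\times\R^{n-3}$ to $\Sph^2$. Rectifiability of $\sing u$ was proved by Simon \cite{Sim95} for analytic targets. Naber and Valtorta \cite{NV} proved it for all targets, together with local finiteness of the $(n-3)$-dimensional measure.

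A rectifiable set may still be full of holes. Near the model singularity they are prevented by topology: if $u$ has nonzero degree on a $2$-sphere, then every $3$-disc spanning that sphere meets $\sing u$. Hardt and Lin \cite{HL} showed that the singular set of a minimizer $\B^4\to\Sph^2$ consists locally of finitely many points and H\"older curves, and Lin and Wang \cite{LW} treated maps $\B^5\to\Sph^3$. Mi\'skiewicz \cite{M} identified a topological condition that works for every dimension and every target. His results were later applied in \cite{MMS}.

\subsection*{Main result}

Write $\theta_u(z)=\lim_{r\to0}r^{2-n}\int_{\B_r(z)}|\nabla u|^2$. For a homotopy class $\alpha$ of maps $\Sph^2\to\cN$, let $\sing_\alpha u$ be the set of points where $u$ has a cylindrical tangent map of type $\alpha$, and let $\Theta(\alpha)$ be the least density that a cylindrical minimizer of this type can have. The class is \emph{indecomposable} if $\Theta(\alpha)$ is finite and $\alpha$ is not a sum of classes with smaller values of $\Theta$. Section~\ref{s:prelim} has the full definitions. We give a new proof of the following statement, which is \cite[Theorem~1.3]{M}.

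\begin{thm}\label{t:main}
Let $\cN$ be a closed Riemannian manifold, $\alpha$ an indecomposable class, and $0<\gamma<1$. There is $\delta=\delta(\gamma,n,\alpha,\cN)>0$ such that, for every energy minimizing map $u\colon\B^n\to\cN$, the set
\[
\{z\in\sing_\alpha u:\ \theta_u(z)<\Theta(\alpha)+\delta\}
\]
is open in $\sing u$ and is an $(n-3)$-dimensional topological manifold of class $C^{0,\gamma}$.
\end{thm}

For $\cN=\Sph^2$, the classification in \cite{BCL} shows that the theorem covers every point with a cylindrical tangent map.

\subsection*{An outline}

The central fact, as in \cite{M}, is that a $3$-disc with boundary of type $\alpha$ contains a point of density at least $\Theta(\alpha)$. In \cite[Lemma~5.1]{M} this is proved by finding a flat slice that meets $\sing u$ transversally in finitely many points. Except when $\Theta(\alpha)$ is the lowest nontrivial level, that argument needs three results of \cite{NV}: finite measure, rectifiability, and almost everywhere uniqueness of the symmetry planes of tangent maps.

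In Section~\ref{s:gaps} we let the disc bend instead. Choose it so that the maximum of $\theta_u$ on it is almost as small as possible. At the points that matter, $u$ is then almost homogeneous on all small scales. It suffices to triangulate the disc at one such scale and to put the vertices in general position, in the manner of Whitney \cite{Wh}. About the size of $\sing u$ we use only the dimension bound of \cite{SU82}.

Section~\ref{s:flat} carries flatness to all scales and applies Reifenberg's theorem. The scheme comes from \cite{HL,M}, but we condense \cite[5.3--5.8]{M} into one proposition. At the end of Section~\ref{s:flat} we know that $\sing u$ is a H\"older manifold near the points in question. This is the part of our proof that corresponds to the argument of \cite{M}.

Section~\ref{s:tangent} has no counterpart in \cite{M}, and we explain why it is included. Openness requires that nearby singular points have cylindrical tangent maps. In \cite[Corollary~5.5]{M} this is deduced from the fact that, for such a tangent map $\varphi$, the set $\{\theta_\varphi\ge\Theta(\alpha)\}$ spans at least $n-3$ dimensions. That set is the space of symmetries of $\varphi$ if $\theta_\varphi(0)=\Theta(\alpha)$. However, only $\Theta(\alpha)\le\theta_\varphi(0)\le\Theta(\alpha)+\delta$ is known at that stage. The argument does not seem to exclude, say, a homogeneous map on $\R^4$ of slightly larger density that is singular along two rays meeting at an angle close to $\pi$. We exclude such maps in Proposition~\ref{p:isolated}, with no analyticity or integrability assumption on $\cN$. The linearization along a cylinder without gaps is modelled on Simon's work \cite{Sim93}, and the normalization by a scale invariant supremum on \cite{Sim97}.

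\section{Preliminaries}\label{s:prelim}

\subsection*{Minimizers and cones}

We take $\cN$ smooth, connected and isometrically embedded in a Euclidean space. The open $r$-neighbourhood of a point or set $A$ is denoted by $\B_r(A)$, and $\B_r=\B_r(0)$. A \emph{minimizer} is an energy minimizing map from an open subset of $\R^n$ to $\cN$. A \emph{cone} is a minimizer on $\R^n$ that is homogeneous of degree $0$. We put
\[
u_{z,r}=u(z+r\,\cdot),\qquad \theta_u(z,r)=r^{2-n}\int_{\B_r(z)}|\nabla u|^2,\qquad P_u^{ij}=\partial_iu\cdot\partial_ju .
\]
The following facts go back to \cite{SU82,Luc}; see \cite[Chapters 2 and 3]{Sim96}.

\begin{enumerate}[(P1)]
\item A minimizer is stationary: for every test function $\zeta$ and every $j$,
\[
\int\sum_i\big(\delta_{ij}\tr P_u-2P_u^{ij}\big)\,\partial_i\zeta=0 .
\]
The function $r\mapsto\theta_u(z,r)$ is nondecreasing. If it is constant on $(0,R)$, then $u$ is homogeneous about $z$ in $\B_R(z)$.
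\item There is $\eps_0(n,\cN)>0$ with $\sing u=\{\theta_u\ge\eps_0\}$. This set has Hausdorff dimension at most $n-3$, and it is discrete if $n=3$.
\item Minimizers $u_k$ with locally bounded energies have a subsequence converging in $W^{1,2}_\loc$ to a minimizer $u$. On a compact set disjoint from $\sing u$, the maps $u_k$ are eventually smooth and converge smoothly. If $z_k\to z$, then $\limsup\theta_{u_k}(z_k)\le\theta_u(z)$.
\item A cone $\varphi$ satisfies $\theta_\varphi(z,r)\le\theta_\varphi(0)$ for all $z,r$; we call $\theta_\varphi(0)$ its density. The set $S(\varphi)=\{\theta_\varphi=\theta_\varphi(0)\}$ is a linear subspace, and it consists of those $z$ for which $\varphi(z+\cdot)=\varphi$. If $\varphi$ is nonconstant, then $\dim S(\varphi)\le n-3$, and in the case of equality $\sing\varphi=S(\varphi)$.
\end{enumerate}

A \emph{tangent map} of $u$ at $z$ is a limit of maps $u_{z,r_k}$ with $r_k\to0$. It is a cone of density $\theta_u(z)$.

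\subsection*{Indecomposable classes}

We use the terminology of \cite{M}. A cone with $\dim S(\varphi)=n-3$ is a \emph{homogeneous cylindrical map} (HCM). It is determined by its restriction to the unit sphere of $S(\varphi)^\perp$, which we also denote by $\varphi$. Its density is $c_nE(\varphi)$, where $E(g)=\int_{\Sph^2}|\nabla g|^2$ and $c_n>0$ is a dimensional constant. It has \emph{type} $\alpha$ if this restriction lies in the free homotopy class $\alpha$, for one of the two orientations of the sphere.

The level $\Theta(\alpha)$ is the infimum of the densities of HCMs of type $\alpha$; as in \cite{M}, the trivial class has level $0$. The set $\sing_\alpha u$ consists of the singular points at which some tangent map is an HCM of type $\alpha$. A class $\alpha$ with $\Theta(\alpha)<\infty$ is \emph{indecomposable} if it cannot be written as $\alpha_1+\dots+\alpha_k$, up to the action of $\pi_1(\cN)$, with all $\Theta(\alpha_j)<\Theta(\alpha)$.

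By (P2), Theorem~\ref{t:main} is immediate if $n=3$ or if $\alpha$ is trivial. So we fix $n\ge4$ and a nontrivial indecomposable class $\alpha$, and write $\Theta=\Theta(\alpha)$.

\begin{df}
Let $G$ be the subgroup of the based group $\pi_2(\cN)$ generated by all elements freely homotopic to HCMs of density less than $\Theta$. A continuous map from a $2$-sphere to $\cN$ is \emph{negligible} if its class lies in $G$.
\end{df}

Since $G$ is a $\pi_1(\cN)$-invariant subgroup, this does not depend on base points or orientations. Indecomposability says that \emph{maps of type $\alpha$ are not negligible}.

We use two elementary facts. First, uniformly close maps into $\cN$ are homotopic. Second, negligibility is \emph{additive}: if a map on the $2$-skeleton of a triangulated $3$-cell is negligible on the boundary of each tetrahedron, then it is negligible on the boundary of the cell. Indeed, the map lifts to the universal cover of $\cN$, where $\pi_2=H_2$ and the classes add up. The same holds for a ball with finitely many disjoint balls removed.

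Let $\cM$ be the set of HCMs of type $\alpha$ and density $\Theta$, and put
\[
D(u)=\inf_{\varphi\in\cM}\|u-\varphi\|_{W^{1,2}(\B_1)} .
\]

\begin{lem}\label{l:M}
The set $\cM$ is nonempty and compact in $W^{1,2}_\loc(\R^n)$. An HCM $\varphi$ with $D(\varphi)$ small enough has type $\alpha$. If the densities of HCMs $\varphi_k$ of type $\alpha$ tend to $\Theta$, then $D(\varphi_k)\to0$.
\end{lem}

\begin{proof}
Take HCMs $\varphi_k$ of bounded density. Along a subsequence, both $\varphi_k$ and the planes $S(\varphi_k)$ converge. The limit is a cone of density at least $\eps_0$ which is invariant along the limit plane, so it is an HCM. By smooth convergence it has the same type as $\varphi_k$ for large $k$. All the claims follow.
\end{proof}

\section{Absence of gaps}\label{s:gaps}

Let $u$ be a minimizer. A continuous map $f$ from a closed $3$-cell $Q$ into the domain of $u$ is \emph{essential} if $f(\partial Q)$ misses $\sing u$ and $u\circ f|_{\partial Q}$ is not negligible.

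\begin{prop}\label{p:gaps}
The image of an essential map contains a point where $\theta_u\ge\Theta$.
\end{prop}

We take $Q$ to be a cube. Its standard triangulations have arbitrarily small mesh, and each vertex lies in at most $24$ tetrahedra.

\begin{lem}\label{l:position}
There is $c=c(n)>0$ with the following property. Suppose that $f\colon Q\to\R^n$ satisfies $\diam f(\sigma)<h$ for each tetrahedron $\sigma$ of a standard triangulation. To some of the tetrahedra assign affine planes $L_\sigma$ with $\dist(f(\sigma),L_\sigma)<2h$. Then there is a map $g$, affine on each tetrahedron, such that $|g-f|<2h$ and
\begin{equation}\label{e:position}
\dist(g(\tau),L_\sigma)>ch\quad\text{for each face $\tau\subseteq\sigma$ with }\dim\tau+\dim L_\sigma<n .
\end{equation}
Here $\sigma$ counts as a face of itself.
\end{lem}

\begin{proof}
Place the vertices one at a time. When the turn of $v$ comes, consider the affine hulls of $L_\sigma$ and a (possibly empty) set of already placed vertices of $\sigma$, for all $\sigma\ni v$. There are at most $24\cdot8$ of them. By comparing volumes, we can choose $g(v)\in\B_h(f(v))$ at distance at least $c_0h$ from those hulls which are not all of $\R^n$, where $c_0=c_0(n)\in(0,1)$. The affine extension satisfies $|g-f|<2h$.

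Let $\tau$ be as in \eqref{e:position}, and put the origin on $L_\sigma$. Let $w_0,\dots,w_k$ be the projections to $L_\sigma^\perp$ of the vertices of $g(\tau)$, in the order of placement. Then $|w_i|\le5h$, and each $w_i$ is at distance at least $c_0h$ from the span of its predecessors. A convex combination $w$ of these vectors has some coefficient $t_j\ge\frac14$, so
\[
|w|\,(5h)^k\ge\Big|w\wedge\bigwedge_{i\ne j}w_i\Big|=t_j\,|w_0\wedge\dots\wedge w_k|\ge\tfrac14(c_0h)^{k+1}.
\]
Thus $c=(c_0/5)^4$ works.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:gaps}]
Let $\Lambda$ be the infimum of $\max_{f(Q)}\theta_u$ over all essential maps $f$; the maxima exist by upper semicontinuity. Suppose that $\Lambda<\Theta$. Every essential map meets $\sing u$, so $\Lambda\ge\eps_0$. Put $A=\{\theta_u\ge\Lambda\}$.

We claim that for some $\eta>0$ the following holds. If $z\in A$ and $\theta_u(z,10h)\le\Lambda+\eta$, then there is an affine plane $L\ni z$ with $\dim L\le n-3$ such that
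\begin{enumerate}[(i)]
\item $A\cap\B_{5h}(z)\subseteq\B_{ch}(L)$;
\item if $\dim L=n-3$, then $u$ is smooth on $\B_{5h}(z)\setminus\B_{ch}(L)$ and is negligible on every continuous $2$-sphere in this set.
\end{enumerate}
Otherwise take counterexamples with $\eta\to0$. By (P1) and (P3), a subsequence of the maps $u_{z,h}$ converges in $\B_{10}$ to a cone $\varphi$ of density $\Lambda$. Let $L=z+S(\varphi)$. Then (i) eventually holds by (P3) and (P4). If $\varphi$ is an HCM, the convergence is smooth away from $S(\varphi)$. On any sphere missing $S(\varphi)$, the map $\varphi$ represents a multiple of its own class, which is negligible because $\Lambda<\Theta$. So (ii) eventually holds too, and the claim is proved.

Choose an essential $f$ with $\theta_u<\Lambda+\eta$ on $f(Q)$. Since $f(Q)$ is compact and $\theta_u(z,r)$ is continuous in $z$ and monotone in $r$, for small $h$ we have
\[
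\theta_u(z,10h)\le\Lambda+\eta\quad\text{on }\B_{2h}(f(Q)),\qquad \dist(f(\partial Q),\sing u)>2h .
\]
Triangulate $Q$ so that $\diam f(\sigma)<h$ for every tetrahedron $\sigma$. Whenever $\B_{2h}(f(\sigma))$ meets $A$, pick a point $z_\sigma$ in the intersection and let $L_\sigma$ be the plane given by the claim. Take $g$ from Lemma~\ref{l:position}, and note that $g(\sigma)\subseteq\B_{5h}(z_\sigma)$.

The triples of points whose convex hull meets $\sing u$ form a set of dimension at most $(n-3)+2n+2<3n$ in $\R^{3n}$. So after an arbitrarily small change of the vertices, $g$ also maps the whole $2$-skeleton off $\sing u$. The linear homotopy from $f|_{\partial Q}$ to $g|_{\partial Q}$ avoids $\sing u$, hence $g$ is essential. By additivity, $g|_\sigma$ is essential for some tetrahedron $\sigma$.

By the definition of $\Lambda$, the set $g(\sigma)$ meets $A$. Therefore $L_\sigma$ is defined, and $g(\sigma)$ meets $\B_{ch}(L_\sigma)$ by (i). Now \eqref{e:position} with $\tau=\sigma$ forces $\dim L_\sigma=n-3$, and \eqref{e:position} for the triangles shows that $g(\partial\sigma)$ misses $\B_{ch}(L_\sigma)$. By (ii), $g|_\sigma$ is not essential, a contradiction.
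\end{proof}

\begin{cor}\label{c:slices}
Let minimizers $u_k$ converge in $W^{1,2}_\loc(\Omega)$ to $\varphi\in\cM$, and let $L=S(\varphi)$. Then the sets $\sing u_k$ accumulate in $\Omega$ only on $L$. If $K\subseteq L\cap\Omega$ is compact, then for large $k$ and all $y\in K$ there are points $p_k(y)\in y+L^\perp$ with $\theta_{u_k}(p_k(y))\ge\Theta$, and $p_k(y)\to y$ uniformly on $K$.
\end{cor}

\begin{proof}
The first claim is part of (P3). Fix a small $\eps>0$. By uniform convergence away from $L$, for large $k$ all the discs $(y+L^\perp)\cap\overline{\B}_\eps(y)$, $y\in K$, are essential for $u_k$. Apply Proposition~\ref{p:gaps} to them.
\end{proof}

\section{Flatness on all scales and Reifenberg's theorem}\label{s:flat}

\begin{prop}\label{p:scales}
For every $\eps>0$ there is $\delta>0$ such that each minimizer $u$ on $\B_1$ with $D(u)<\delta$ satisfies
\[
D(u_{z,r})<\eps\qquad\text{for all }z\in\sing u\cap\B_{1/4},\quad 0<r\le\tfrac14 .
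\]
\end{prop}

\begin{proof}
First, there is $\eps_1>0$ such that every cone $\psi$ \emph{of density exactly $\Theta$} with $D(\psi)\le\eps_1$ lies in $\cM$. Indeed, if such cones $\psi_k$ converge to an element of $\cM$, then the points $p_k(y)$ of Corollary~\ref{c:slices} lie in $S(\psi_k)$. So $\psi_k$ is an HCM for large $k$, and it has type $\alpha$ by Lemma~\ref{l:M}.

Now let $u_k\to\varphi\in\cM$ in $W^{1,2}(\B_1)$, and put $A_k=\{\theta_{u_k}\ge\Theta\}$. We show that
\begin{equation}\label{e:Ak}
\sup\big\{D((u_k)_{z,r}):\ z\in A_k\cap\B_{1/2},\ 0<r\le\tfrac14\big\}\longrightarrow0 .
\end{equation}
Let $z_k\in A_k\cap\B_{1/2}$. These points approach $S(\varphi)$, so $\theta_{u_k}(z_k,\frac14)\to\Theta$, and $D((u_k)_{z_k,r})\to0$ uniformly for $r$ in compact subsets of $(0,\frac14]$. If \eqref{e:Ak} fails, continuity in $r$ therefore gives $\eps'\in(0,\eps_1]$ and, along a subsequence, points $z_k$ and radii $r_k\to0$ with $D((u_k)_{z_k,r_k})=\eps'$. For every fixed $R$ and large $k$,
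\[
\Theta\le\theta_{u_k}(z_k,Rr_k)\le\theta_{u_k}(z_k,\tfrac14)\longrightarrow\Theta .
\]
So the maps $(u_k)_{z_k,r_k}$ subconverge to a cone $\psi$ of density $\Theta$ with $D(\psi)=\eps'$. This contradicts the choice of $\eps_1$.

It remains to check that $\sing u_k\cap\B_{1/4}\subseteq A_k$ for large $k$. Suppose that $q_k\in\sing u_k\cap\B_{1/4}$ has distance $t_k>0$ from $A_k$, attained at $z_k$. Corollary~\ref{c:slices} gives $t_k\to0$. By \eqref{e:Ak}, the maps $(u_k)_{z_k,2t_k}$ subconverge in $\B_1$ to an element of $\cM$. Each of them has a singular point on $\partial\B_{1/2}$ at distance $\frac12$ from the set where its density is at least $\Theta$. This contradicts Corollary~\ref{c:slices}.
\end{proof}

Call a set $A$ \emph{$\eps$-flat in $\B_r(z)$} if some affine $(n-3)$-plane $L\ni z$ satisfies $A\cap\B_r(z)\subseteq\B_{\eps r}(L)$ and $L\cap\B_r(z)\subseteq\B_{\eps r}(A)$.

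\begin{thm}[Reifenberg \cite{Rei}; see also \cite{SimR}]\label{t:Reifenberg}
Given $0<\gamma<1$, there is $\eps(n,\gamma)>0$ as follows. Let $A\ni0$ be relatively closed in $\B_2$ and $\eps(n,\gamma)$-flat in $\B_r(z)$ for all $z\in A\cap\B_1$ and $r\le1$. Then $A$ is a $C^{0,\gamma}$ manifold near $0$: some neighbourhood of $0$ in $A$ is mapped onto an open subset of $\R^{n-3}$ by a homeomorphism which, together with its inverse, is of class $C^{0,\gamma}$.
\end{thm}

\begin{cor}\label{c:manifold}
Given $0<\gamma<1$, there is $\delta>0$ such that if $u$ is a minimizer on $\B_1$ with $0\in\sing u$ and $D(u)<\delta$, then $\sing u$ is a $C^{0,\gamma}$ manifold of dimension $n-3$ near $0$.
\end{cor}

\begin{proof}
By Corollary~\ref{c:slices} and compactness of $\cM$, the set $\sing u$ is $\eps(n,\gamma)$-flat in $\B_r(z)$ whenever $D(u_{z,2r})$ is small enough. Proposition~\ref{p:scales} ensures this for $z\in\sing u\cap\B_{1/4}$ and $r\le\frac18$. Rescale and apply Theorem~\ref{t:Reifenberg}.
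\end{proof}

\section{Tangent maps near an indecomposable singularity}\label{s:tangent}

By Proposition~\ref{p:scales}, the tangent maps at nearby singular points are close to $\cM$. We now show that they are HCMs.

\subsection*{Least energy in an indecomposable class}

\begin{lem}\label{l:energy}
If a smooth map $g\colon\Sph^2\to\cN$ is not negligible, then $c_nE(g)\ge\Theta$. In particular, each $\varphi\in\cM$ minimizes $E$ in its homotopy class, so the Jacobi operator of $\varphi\colon\Sph^2\to\cN$ is nonnegative.
\end{lem}

\begin{proof}
Let $\Omega$ be a ball of radius $R$ in hyperbolic $3$-space. Identify $\partial\Omega$ with $\Sph^2$ by a homothety, which preserves $E$, and let $v$ minimize the energy in $\Omega$ with boundary values $g$. By \cite{SU82,SU83,Luc}, $v$ is smooth on $\overline\Omega$ except at finitely many interior points, and its tangent maps there are Euclidean minimizing cones on $\R^3$. By additivity, a tangent map $\psi$ at one of these points, say $p$, is not negligible. Extended trivially to $\R^n$ it is an HCM, so $c_nE(\psi)\ge\Theta$.

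Put $t=\dist(p,\cdot)$ and $X=\nabla t$. By stationarity, the tensor $T=|\nabla v|^2I-2\nabla v\otimes\nabla v$ is weakly divergence free. Since $\nabla X=\coth t\,(I-X\otimes X)$, we get
\[
\operatorname{div}(TX)=2\coth t\,|\partial_Xv|^2\ge0\quad\text{in }\Omega\setminus\{p\}.
\]
The flux of $TX$ through suitable small spheres around $p$ tends to $E(\psi)$. On $\partial\Omega$ write $X=a\nu+Y$, with $\nu$ the outer unit normal and $Y$ tangential. Then $a>0$, $|Y|^2=1-a^2$, and
\[
T(X,\nu)=a|\nabla g|^2-a|\partial_\nu v|^2-2\,\partial_\nu v\cdot\partial_Yg\le a|\nabla g|^2+\frac{|\partial_Yg|^2}{a}\le\frac{|\nabla g|^2}{a}.
\]
Hence $E(\psi)\le\int_{\Sph^2}|\nabla g|^2/a$.

The law of cosines, and the fact that $p$ is within distance $R$ of the centre, give $\cosh R\cosh t-a\sinh R\sinh t\le\cosh R$. So $a\ge\tanh(t/2)$ and $1/a\le1+2/t$. If $\xi_0$ is a boundary point nearest to $p$, then every $\xi\in\partial\Omega$ satisfies
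\[
t(\xi)\ge\tfrac12\dist(\xi,\xi_0)=\arsinh\big(\tfrac12|\xi-\xi_0|\sinh R\big),
\]
where $|\xi-\xi_0|$ is the chordal distance in $\Sph^2$. Therefore
\[
\frac{\Theta}{c_n}\le E(g)+2\max|\nabla g|^2\int_{\Sph^2}\frac{d\xi}{\arsinh\big(\frac12|\xi-\xi_0|\sinh R\big)} .
\]
The integral is finite, does not depend on $\xi_0$, and decreases to $0$ as $R\to\infty$.
\end{proof}

\subsection*{Cones close to $\cM$}

\begin{prop}\label{p:isolated}
There is $\eps_2>0$ such that every cone $\varphi$ with $D(\varphi)\le\eps_2$ is an HCM of type $\alpha$.
\end{prop}

The idea is to compare the cone with itself around two singular points, chosen so that the difference is almost largest in a scale invariant sense. The normalized difference tends to a Jacobi field, and two Liouville theorems show that this field vanishes.

\begin{proof}
By Lemma~\ref{l:M} it is enough to show that the cone is an HCM. Suppose that cones $u_k$ are not HCMs and $D(u_k)\to0$. By (P4), $\theta_{u_k}(z,\rho)\le C$ for all $z$ and $\rho$. By Proposition~\ref{p:scales} and homogeneity,
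\begin{equation}\label{e:global}
\sup\big\{D((u_k)_{z,\rho}):\ z\in\sing u_k,\ \rho>0\big\}\longrightarrow0 .
\end{equation}
Constants below are independent of $k$ and $\rho$.

\smallskip\noindent\emph{Step 1. Two singular points.} Define
\[
d(v,v')=\|v-v'\|_{L^2(\B_1)}+\sup\Big\{\Big|\int\zeta\,(P_v-P_{v'})\Big|:\ \zeta\in C^1_c(\B_1),\ |\nabla\zeta|\le1\Big\}.
\]
The energy bound gives $d((u_k)_{z,\rho},(u_k)_{z',\rho})\le C\min(1,|z-z'|/\rho)$; for the second term, move the translation onto $\zeta$. Hence
\[
\mu_k=\sup\Big\{\Big(\frac{\rho}{|z-z'|}\Big)^{1/2}d\big((u_k)_{z,\rho},(u_k)_{z',\rho}\big):\ z,z'\in\sing u_k,\ z\ne z',\ \rho>0\Big\}
\]
is finite. It is positive for large $k$, since otherwise $\sing u_k\subseteq S(u_k)$ and Corollary~\ref{c:slices} would make $u_k$ an HCM. Choose $z_k,z_k'$ and a radius at which the expression exceeds $\mu_k/2$. By homogeneity we may take the radius to be $1$. Put
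\[
v_k=u_k(z_k+\cdot),\qquad v_k'=u_k(z_k'+\cdot),\qquad d_k=d(v_k,v_k'),\qquad \ell_k=|z_k-z_k'| .
\]
Then $\mu_k\le2d_k\ell_k^{-1/2}$ and $0<d_k\le C\min(1,\ell_k)$. So for all $p\in\sing v_k$, $p'\in\sing v_k'$ and $\rho>0$,
\begin{equation}\label{e:key}
d\big((v_k)_{p,\rho},(v_k')_{p',\rho}\big)\le\mu_k\Big(\frac{\ell_k+|p-p'|}{\rho}\Big)^{1/2}\le\frac{Cd_k}{\rho^{1/2}}\Big(1+\frac{|p-p'|}{d_k}\Big)^{1/2}.
\end{equation}

\smallskip\noindent\emph{Step 2. The Jacobi field.} By \eqref{e:global}, along a subsequence $v_k$ and $v_k'$ converge in $W^{1,2}_\loc(\R^n)$ to some $\varphi,\varphi'\in\cM$. Taking $p=p'=0$ in \eqref{e:key} gives $d(\varphi,\varphi')\le C\rho^{-1/2}$ for every $\rho$. Thus $\varphi=\varphi'$ and $d_k\to0$. Choose coordinates $(x,y)\in\R^3\times\R^{n-3}$ with $L:=S(\varphi)=\{x=0\}$, and write $x=r\omega$ with $\omega\in\Sph^2$. Set
\[
W_k=(v_k'-v_k)/d_k,\qquad \Pi_k=(P_{v_k'}-P_{v_k})/d_k .
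\]
Again by \eqref{e:key} with $p=p'=0$,
\begin{equation}\label{e:growth}
\int_{\B_\rho}|W_k|^2\le C\rho^{n-1}\quad\text{for all }\rho>0 .
\end{equation}
Subtracting the harmonic map equations shows that, locally off $L$, $W_k$ solves a linear elliptic system with smoothly convergent coefficients. So a subsequence converges smoothly off $L$ to a Jacobi field $W$ along $\varphi$, which also satisfies \eqref{e:growth}. With $J\ge0$ the Jacobi operator of Lemma~\ref{l:energy}, its equation is
\begin{equation}\label{e:Jacobi}
\partial_r^2W+\tfrac2r\,\partial_rW+\Delta_yW=r^{-2}JW .
\end{equation}
Moreover $\Pi_k^{ij}\to\partial_iW\cdot\partial_j\varphi+\partial_i\varphi\cdot\partial_jW$ smoothly off $L$.

\smallskip\noindent\emph{Step 3. Estimates near $L$.} Fix $R\ge1$ and let $0<\rho\le1$. Constants in this step may depend on $R$, and the estimates hold for $k$ large in terms of $R$ and $\rho$. For $y\in L\cap\overline\B_R$, Corollary~\ref{c:slices} gives singular points $p_k(y)$ of $v_k$ and $p_k'(y)$ of $v_k'$ in $y+L^\perp$. Put
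\[
e_k(y)=p_k'(y)-p_k(y)\in L^\perp,\qquad s_k=\sup_y|e_k(y)|/d_k .
\]
We have $\partial_e\varphi\not\equiv0$ for each nonzero $e\in L^\perp$, and $e_k\to0$ uniformly. Smooth convergence off $L$ therefore gives a constant $c>0$ with
\[
\|v_k'(\cdot+e_k)-v_k'\|_{L^2(\B_\rho(p_k))}\ge c\,|e_k|\,\rho^{n/2-1}.
\]
Write the function on the left as $(v_k'(\cdot+e_k)-v_k)-d_kW_k$ and use \eqref{e:key}. This yields
\begin{equation}\label{e:shift}
s_k\le C\rho^{1/2}(1+s_k)^{1/2}+C\rho^{1-n/2}\|W_k\|_{L^2(\B_{R+2})}.
\end{equation}
Taking $\rho=1$ shows that $s_k\le C$. So at the points $p_k(y),p_k'(y)$ the right side of \eqref{e:key} is at most $Cd_k\rho^{-1/2}$, for every radius. We draw two consequences.

First, fix $y$ and let $\kappa\in L^\perp$ be a limit point of $e_k(y)/d_k$. Along a subsequence, $(v_k'(\cdot+e_k)-v_k)/d_k$ converges off $L$ to the Jacobi field $V=W+\partial_\kappa\varphi$, and $\int_{\B_\rho(y)}|V|^2\le C\rho^{n-1}$. Interior estimates give
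\begin{equation}\label{e:pointwise}
|V|+r|\nabla V|\le Cr^{-1/2}\quad\text{at the points $(x,y)$ with }0<r\le\tfrac12 .
\end{equation}

Second, let $T_\rho=\{r<\rho,\ |y|<R\}$. We claim that
\begin{equation}\label{e:tube}
\int_{T_\rho}|W_k|^2\le C\rho,\qquad
\Big|\int\zeta\,\Pi_k^{ij}\Big|\le C\rho^{1/2}+\frac{Cs_k}{\rho}\int_{\B_{R+3}}|P^{ij}_{v_k'}|
\end{equation}
for all $\zeta\in C_c^1(T_\rho)$ with $|\nabla\zeta|\le1/\rho$. Cover $T_\rho$ by at most $C\rho^{3-n}$ balls $\B_{2\rho}(y_a)$, $y_a\in L\cap\overline\B_R$, whose doubles have bounded overlap. Take a subordinate partition of unity $\chi_a$ with $|\nabla\chi_a|\le C/\rho$. On each ball, with $e=e_k(y_a)$, write
\[
v_k'-v_k=\big(v_k'(\cdot+e)-v_k\big)+\big(v_k'-v_k'(\cdot+e)\big),
\]
and split $P_{v_k'}-P_{v_k}$ in the same way. By \eqref{e:key} with radius $3\rho$, the first part contributes at most $C\rho^{n-1}$ to $\int|W_k|^2$ and at most $C\rho^{n-5/2}$ to $|\int\chi_a\zeta\,\Pi_k^{ij}|$. The second part contributes at most $Cs_k^2\rho^{n-2}$ to the former. After moving the translation onto $\chi_a\zeta$, it contributes at most $Cs_k\rho^{-1}\int_{\B_{3\rho}(y_a)}|P_{v_k'}^{ij}|$ to the latter. Summing over $a$ proves \eqref{e:tube}.

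\smallskip\noindent\emph{Step 4. The field $W$ vanishes.} For an eigenfunction $\psi$ of $J$ with eigenvalue $\lambda\ge0$, put
\[
w(r,y)=\int_{\Sph^2}W(r\omega,y)\cdot\psi(\omega)\,d\omega .
\]
By \eqref{e:Jacobi}, as a function on $\R^n\setminus L$ it satisfies $\Delta w=\lambda r^{-2}w$. The translation fields $\partial_j\varphi=r^{-1}\psi_j(\omega)$, $j=1,2,3$, also solve \eqref{e:Jacobi}, so $\psi_j\in\ker J$. It is enough to show that $w=0$ when $\psi$ is orthogonal to all the $\psi_j$, and when $\psi$ is one of them.

In the first case, $|w|$ is subharmonic off $L$, and $|w|\le Cr^{-1/2}$ locally near $L$ by \eqref{e:pointwise}. For each $\eps>0$ the function $(|w|-\eps/r)_+$ vanishes near $L$, so it is subharmonic on $\R^n$. By \eqref{e:growth}, its mean over $\B_\rho$ tends to $0$ as $\rho\to\infty$. Hence it vanishes, and $w=0$.

Now let $\psi=\psi_j$. Then $H=rw$ is harmonic in the half-space $\{(r,y):r>0\}$ of $\R^{n-2}$. The term $\partial_\kappa\varphi$ changes $H$ only by a constant, so \eqref{e:pointwise} gives $|\nabla H|\le Cr^{-1/2}$ locally. Thus $H$ belongs to $W^{1,1}_\loc$ up to the boundary. We show that stationarity imposes a Neumann condition on it.

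Let $\zeta(r,y)$ be smooth, with bounded support, and independent of $r$ for small $r$. Choose $R$ so that $\B_R$ contains its support. By (P1),
\begin{equation}\label{e:stationary}
\int\sum_i\big(\delta_{ij}\tr\Pi_k-2\Pi_k^{ij}\big)\,\partial_i\zeta=0 .
\end{equation}
Take a smooth cutoff $\chi$, equal to $1$ near $0$ and supported in $[0,1)$, and split the integral using $\chi(r/\rho)$. For small $\rho$, the part near $L$ contains only the entries $\Pi_k^{ij}$ with $i>3$. For these, $P^{ij}_{v_k'}\to P^{ij}_\varphi=0$ in $L^1_\loc$. By \eqref{e:tube}, this part is $O(\rho^{1/2})$ in the limit $k\to\infty$.

In the other part the integrand, without the cutoff, converges to
\[
\frac{2}{r^2}\,\omega_j\,(\nabla_\omega W\cdot\nabla_\omega\varphi)\,\partial_r\zeta-\frac2r\,\psi_j\cdot\big(\partial_rW\,\partial_r\zeta+\nabla_yW\cdot\nabla_y\zeta\big).
\]
Since $\Delta_\omega\varphi$ is normal to $\cN$ and $\nabla_\omega\omega_j\cdot\nabla_\omega\varphi=\psi_j$, integration by parts gives $\int_{\Sph^2}\omega_j\nabla_\omega W\cdot\nabla_\omega\varphi=-w$. So the integral of the last display against $r^2\,d\omega$ equals
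\[
-2(w+r\partial_rw)\,\partial_r\zeta-2r\nabla_yw\cdot\nabla_y\zeta=-2\nabla H\cdot\nabla\zeta .
\]
Letting $k\to\infty$ and then $\rho\to0$ in \eqref{e:stationary}, we obtain
\[
\int_{\{r>0\}}\nabla H\cdot\nabla\zeta\,dr\,dy=0 .
\]
This extends to every smooth $\zeta$ with bounded support: apply it to $\zeta((1-\chi(r/\rho))r,y)$ and use dominated convergence. Hence the even extension of $H$ is harmonic on $\R^{n-2}$. By \eqref{e:growth}, the mean of $H^2$ over the ball of radius $\rho$ about $0$ is at most $C\rho$. Large $\rho$ shows that $H$ is constant, and small $\rho$ shows that the constant is $0$. Thus $W=0$.

\smallskip\noindent\emph{Step 5. The contradiction.} Now $W_k$ and $\Pi_k$ tend to $0$ smoothly off $L$. The first estimate in \eqref{e:tube}, which holds for every $R$, gives $W_k\to0$ in $L^2_\loc(\R^n)$. Then \eqref{e:shift} gives $\limsup s_k\le C\rho^{1/2}$ for every $\rho$, so $s_k\to0$. Splitting a test function with $\chi(r/\rho)$ and using the second estimate in \eqref{e:tube}, we find that $\int\zeta\,\Pi_k\to0$ uniformly over $\zeta\in C_c^1(\B_1)$ with $|\nabla\zeta|\le1$. Altogether $d(v_k,v_k')/d_k\to0$. But this ratio equals $1$.
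\end{proof}

\subsection*{Conclusion}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Let $\delta_1>0$ be small enough for Corollary~\ref{c:manifold}, and for Proposition~\ref{p:scales} with $\eps=\eps_2$. By Lemma~\ref{l:M} there is $\delta>0$ such that every HCM $\varphi$ of type $\alpha$ and density less than $\Theta+\delta$ has $D(\varphi)<\delta_1$. This $\delta$ depends only on $\gamma,n,\alpha,\cN$.

Let $z_0\in\sing_\alpha u$ with $\theta_u(z_0)<\Theta+\delta$. One of the tangent maps at $z_0$ is such an HCM, so $D(u_{z_0,r})<\delta_1$ for some $r>0$. By Corollary~\ref{c:manifold}, $\sing u$ is a $C^{0,\gamma}$ manifold of dimension $n-3$ near $z_0$.

By Proposition~\ref{p:scales}, every tangent map $\varphi$ at a point of $\sing u\cap\B_{r/4}(z_0)$ has $D(\varphi)\le\eps_2$. By Proposition~\ref{p:isolated}, it is an HCM of type $\alpha$. Finally, $\theta_u<\Theta+\delta$ near $z_0$ by upper semicontinuity. So the set in the theorem coincides with $\sing u$ in a neighbourhood of $z_0$, which proves both assertions.
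\end{proof}

\end{document}
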